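\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\resf}{\mathbb F}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\kk}{\mathsf{kk}^{\mathrm{an}}}
\newcommand{\Kt}{\tilde K^{\mathrm{an},\dagger}}
\newcommand{\Kan}{K^{\mathrm{an},\dagger}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mat}{\mathbb M}
\newcommand{\cone}{\widehat\Gamma}
\newcommand{\sus}{\widehat\Sigma}
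\newcommand{\tens}{\mathsf T}
\newcommand{\jens}{\mathsf J}
\newcommand{\X}{\mathcal X}
\newcommand{\bl}{\mathbf l}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Nonarchimedean bivariant \(K\)-theory by localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mukherjee's theorem on bivariant \(K\)-theory for complete, torsionfree bornological algebras over a complete discrete valuation ring \(V\). The theorem provides a universal dagger homotopy invariant, matricially stable and excisive functor, describes its morphism groups by homotopy classes, and identifies the groups with first variable \(V\) with stabilised overconvergent analytic \(K\)-theory. We define the theory as a localisation and deduce both descriptions from the same Yoneda argument. No composition product has to be constructed.
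\end{abstract}

\maketitle

\section{Introduction}

We fix a complete discrete valuation ring \(V\) and a uniformiser \(\pi\), and we put \(\resf=V/\pi V\). The characteristic of the fraction field will play no role.

Cuntz described bivariant \(K\)-theory for locally convex algebras by means of classifying maps of extensions \cite{Cuntz}. His construction was extended to complex bornological algebras in \cite{CMR}. Corti\~nas and Thom carried it over to discrete algebras, where it recovers Weibel's homotopy \(K\)-theory \cite{CT}. Mukherjee developed the version for the category \(\Alg\) of complete, torsionfree bornological \(V\)-algebras \cite{Muk}. The purpose of this article is to give a simpler proof of his main results \cite[Theorems 5.2, 5.4, 6.10 and 6.11]{Muk}, which we collect in one statement. The notation is recalled in the text.

\begin{theorem*}
There are a triangulated category \(\kk\) and a functor \(j\colon\Alg\to\kk\), the identity on objects, with the following properties.
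\begin{enumerate}
\item The distinguished triangles are those isomorphic to mapping path triangles \(\Omega B\to P_f\to A\xrightarrow{f}B\). The functor \(j\) is universal among dagger homotopy invariant, \(\M^{\mathrm{cont}}\)-stable, excisive functors into triangulated categories. Half-exact, dagger homotopy invariant, \(\M^{\mathrm{cont}}\)-stable functors into abelian categories extend uniquely to homological functors on \(\kk\).
\item For all \(A\) and \(B\), we have \(\kk(A,B)\cong\varinjlim_n\,[\jens^nA,\M_\infty^{\mathrm{cont}}(B^{\mathcal S^n})]\).
\item We have \(\Kt_0(V)\cong\Z\), and the natural map
\[
\kk(V,B)\to\Hom\bigl(\Kt_0(V),\Kt_0(B)\bigr)
\]
is an isomorphism. There are natural isomorphisms \(\kk_n(V,B)\cong\Kt_n(B)\) for all \(B\) and all \(n\in\Z\).
\end{enumerate}
\end{theorem*}

The proof in \cite{Muk} adapts that of \cite{CT} and takes (2) as the definition. One then needs simplicial mapping spaces, maps that exchange \(\jens\) with the loop functor, and a signed composition product, which must be shown to be well defined and associative. Excision is proved in each variable, and (1) and (3) come last. A detailed account of this method for discrete algebras is given in \cite{RC}.

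A second method, which goes back to Higson \cite{Hig90}, starts from a localisation. It was developed by Garkusha for discrete algebras \cite{Gar07,Gar13}, and by Uuye and Bunke for \(C^*\)-algebras \cite{Uuye,Bunke}. The universal property is then easy, and the work lies in computing the morphisms. Garkusha obtains the analogue of (2) from spectra and Bousfield localisation, and he derives the analogue of (3) from the theorem of Corti\~nas and Thom \cite{Gar14}. The recent articles \cite{ERC} and \cite{DM} treat discrete and complex bornological algebras, respectively. They realise as localisations the categories that had already been constructed by the first method.

We use the second method for (1), and that part of the argument is not new in substance. The saving is in (2) and (3). We invert the maps that are inverted by all half-exact, homotopy invariant, stable functors, so that every such functor is defined on \(\kk\) from the outset. It takes a few lines to check these three properties, in the variable \(B\) alone, for the right hand side of (2) and for \(\Kt_0\). The Yoneda lemma supplies the comparison maps, and the same cancellation argument shows that both are bijective. No exchange maps, sign rules, mapping spaces or spectra occur, and no result of \cite{Muk} is used.

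The plan is as follows. Section~\ref{sec:background} states the facts that we quote, and Section~\ref{sec:homotopies} contains the explicit homotopies. We define \(\kk\) in Section~\ref{sec:definition}. In Section~\ref{sec:universal} we prove (1) and a criterion for a functor to be corepresentable. Sections~\ref{sec:morphisms} and~\ref{sec:K} apply the criterion to prove (2) and (3). We also obtain \(\kk_n(V,R)\cong KH_n(R/\pi R)\) for every dagger algebra \(R\).

\section{Background}\label{sec:background}

\subsection{Bornological algebras}

A bornological \(V\)-module is \emph{complete} if each bounded subset lies in a bounded, \(\pi\)-adically complete submodule. It is \emph{torsionfree} if multiplication by \(\pi\) is a bornological embedding. An \emph{algebra} means an object of \(\Alg\), not necessarily unital, and homomorphisms are bounded. The completed tensor product makes \(\Alg\) symmetric monoidal \cite[Theorem 4.6, Proposition 4.12]{MM}. We denote it by juxtaposition, as in \(AB\) or \(L^nB\). We write \(A^+=A\oplus V\) for the unitalisation.

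An algebra is a \emph{dagger algebra} if \(\sum_i\pi^iS^{i+1}\) is bounded for each bounded subset \(S\). Tensor products of dagger algebras are dagger algebras, and \(V[s]^\dagger\,V[t]^\dagger=V[s,t]^\dagger\) \cite[Proposition 3.1.25]{CCMT}; see also \cite[Section 2.1]{CMM}. Substituting polynomials for the variables gives bounded homomorphisms between such algebras, by the universal property of the dagger completion.

All our \emph{extensions} \(N\into E\onto Q\) are semi-split: \(N\) is the kernel of \(E\to Q\), and this map has a bounded linear section. Thus \(E\cong N\oplus Q\) as modules. It follows that tensoring with an algebra preserves extensions, and that the pullback along any \(Q'\to Q\) is an extension with the same kernel.

A functor \(F\) from \(\Alg\) to an abelian category is \emph{half-exact} if \(F(N)\to F(E)\to F(Q)\) is exact for each extension. Then \(F(0)=0\) and \(F(A\times B)=F(A)\oplus F(B)\). Hence \(F(f+g)=F(f)+F(g)\) if the homomorphisms \(f\) and \(g\) are \emph{orthogonal}, that is, if their images annihilate each other on both sides. A functor \(\X\) into a triangulated category \((\mathcal T,\Omega_{\mathcal T})\) is \emph{excisive} if it comes with distinguished triangles
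\[
\Omega_{\mathcal T}\X(Q)\xrightarrow{\partial}\X(N)\to\X(E)\to\X(Q)
\]
whose connecting maps \(\partial\) are natural in the extension.

\subsection{The index map}

We write \(K_0(A)\) for the Grothendieck group of the underlying ring. This functor is half-exact and split exact, and it inverts the corner embeddings \(A\to\Mat_n(A)\). An extension has a natural \emph{index homomorphism} \(\GL(Q^+)\to K_0(N)\). It vanishes on the image of \(\GL(E^+)\), and its image vanishes in \(K_0(E)\). If \(Q\) is unital, we regard \(\GL(Q)\) as a subgroup of \(\GL(Q^+)\). See \cite[Section 2]{Cor} for these facts.

\subsection{Categories of fibrant objects}

The following result of abstract homotopy theory rests on work of Brown \cite{Brown}. We state the dual of \cite[Theorem A.12]{Schwede}.

\begin{theorem}\label{thm:Brown}
Let \(\mathcal C\) be a category with a zero object and with classes of fibrations and weak equivalences, both containing the isomorphisms. Assume that:
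\begin{enumerate}
\item fibrations are closed under composition, and all maps \(A\to0\) are fibrations;
\item weak equivalences have the two-out-of-three property;
\item pullbacks of a fibration exist and are fibrations, and they are weak equivalences if the given fibration is one;
\item every morphism is a weak equivalence followed by a fibration.
\end{enumerate}
Choose fibrations \(PB\to B\) with \(PB\) weakly equivalent to \(0\). Their kernels \(\Omega B\) define an endofunctor of the localisation of \(\mathcal C\) at the weak equivalences. If this is an autoequivalence, then the localisation is triangulated. The distinguished triangles are those isomorphic to \(\Omega Q\xrightarrow{\delta}N\to E\to Q\), where \(E\to Q\) is a fibration with kernel \(N\) and \(\delta\) is the zigzag \(\Omega Q\to E\times_QPQ\xleftarrow{\sim}N\).
\end{theorem}

\section{Dagger homotopies, matrices and extensions}\label{sec:homotopies}

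\subsection{Paths and loops}

Put \(I=V[t]^\dagger\). An \emph{elementary homotopy} is a homomorphism \(A\to IB\); it connects its values at \(t=0\) and \(t=1\). This generates the equivalence relation of (dagger) \emph{homotopy}, which is compatible with composition and tensor products. We write \([A,B]\) for the set of homotopy classes. The substitution \(g(t)\mapsto g(st)\) shows that \(B\to IB\) is a homotopy equivalence. So a functor inverts all these maps if and only if it identifies homotopic homomorphisms. We then call it \emph{homotopy invariant}.

For \(l\ge1\), let
\[
P_l=\{(g_1,\dots,g_l)\in I\times\dots\times I : g_1(0)=0,\ g_i(1)=g_{i+1}(0)\text{ for }i<l\},
\]
and let \(\Omega_l\) be the kernel of \(\ev\colon P_l\to V\), \(g\mapsto g_l(1)\). The element \(\varepsilon=(0,\dots,0,t)\) provides a linear section of \(\ev\). We abbreviate \(P=P_1\) and \(\Omega=\Omega_1\). Since \(I=\Omega\oplus V(1-t)\oplus Vt\), the same equations describe \(P_lB\) and \(\Omega_lB\) in terms of \(IB\). In particular, a homomorphism into \(P_lB\) is a chain of \(l\) elementary homotopies starting at \(0\). We call \(\Omega B\into PB\onto B\) the \emph{loop extension}. A \emph{collapse map} \(P_k\to P_l\) or \(\Omega_k\to\Omega_l\) inserts constant entries in \(l-k\) prescribed places.

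\begin{lemma}\label{lem:paths}
The algebra \(P_l\) is contractible. Any two collapse maps \(\Omega_k\to\Omega_l\) are homotopic.
\end{lemma}

\begin{proof}
Replacing \(g_l(t)\) by \(g_l(st)\) deforms the identity of \(P_l\) into a map that factors through \(P_{l-1}\), where \(P_0=0\). The first claim follows by induction. Two collapse maps differ by finitely many moves that exchange an inserted entry with a neighbouring entry \(g\). As in \cite[Section 3]{ERC}, the pair \(\bigl(g((1-s)t),\,g(1-s+st)\bigr)\) deforms \((g,g(1))\) into \((g(0),g)\) with fixed endpoints.
\end{proof}

For \(\bl=(l_1,\dots,l_n)\), put \(\Omega_\bl=\Omega_{l_1}\cdots\Omega_{l_n}\) and define
\[
[X,B^{\mathcal S^n}]=\varinjlim_{\bl}\,[X,\Omega_\bl B],
\]
the colimit being taken along collapse maps. This agrees with the notation of \cite{Muk}. Indeed, the ind-algebra \(B^{\mathcal S^1}\) obtained there by subdividing the circle is \((\Omega_{2^k}B)_k\), and its structure maps, the last vertex maps, are collapse maps.

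Concatenation \(\Omega_k\times\Omega_l\to\Omega_{k+l}\) makes \([X,B^{\mathcal S^1}]\) a group. It is associative, and concatenation with \(0\) is a collapse map. The map \(\Omega_l\to\Omega_{2l}\) that follows a loop by its reverse extends to \(P_l\), so it is null-homotopic; this gives inverses. For \(n\ge2\), concatenations in different coordinates satisfy the interchange law. So they all define the same abelian group structure on \([X,B^{\mathcal S^n}]\).

\subsection{Stabilisation}

For a nonempty countable set \(S\), let \(\M_S=c_0(S\times S,V)\) be the algebra of matrices vanishing at infinity, with all subsets bounded. We have \(\M_S\M_U=\M_{S\times U}\), and an injection \(S\to U\) induces a homomorphism \(\M_S\to\M_U\). Write \(\M=\M^{\mathrm{cont}}=\M_\N\), and let \(\iota\colon B\to\M B\) be the corner embedding. A functor is \emph{stable} if it inverts \(\iota\) for all \(B\). A stable functor sends the corner embedding \(B\to\Mat_nB\) to a split monomorphism, since \(\iota\) factors through it.

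\begin{lemma}\label{lem:rotation}
\begin{enumerate}
\item Injections \(S\to U\) with disjoint images induce homotopic maps \(\M_S\to\M_U\).
\item Let \(R\) be a unital algebra and let \(c,c^*\in R\) satisfy \(c^*c=1\). Then \(\Ad_c\colon a\mapsto cac^*\) and \(\id_R\) become homotopic after the corner embedding \(R\to\Mat_2R\).
\end{enumerate}
\end{lemma}

\begin{proof}
We use the polynomial rotation familiar from \cite{CT}. Let \(v,w,v^*,w^*\) be rectangular matrices with \(v^*v=w^*w=1\) and \(v^*w=w^*v=0\). Put
\[
x=(1-t^2)v+tw,\qquad y=(1-t^2)v^*+(2t-t^3)w^*.
\]
Then \(yx=1\), so \(a\mapsto xay\) is a homotopy from \(a\mapsto vav^*\) to \(a\mapsto waw^*\). For (1), take the matrices of the two injections and their transposes. For (2), take \(w=\binom01\), first with \(v=\binom c0\) and then with \(v=\binom10\).
\end{proof}

\begin{definition}
A \emph{homology functor} is a half-exact, homotopy invariant, stable functor from \(\Alg\) to an abelian category.
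\end{definition}

Put \(S_r=\{1,\dots,r\}\times\N\). The algebras \(\M_{S_r}=\Mat_r\M\) are isomorphic to \(\M\), and they form the inductive system \(\M_\infty^{\mathrm{cont}}\). For a functor \(H\colon\Alg\to\Ab\), define
\[
H^\st(B)=\varinjlim_r H(\M_{S_r}B).
\]
The corner embeddings give a natural map \(H\to H^\st\). We use the same symbol for an element of \(H(B)\) and its image in \(H^\st(B)\).

\begin{lemma}\label{lem:stabilise}
If \(H\) is half-exact and homotopy invariant, then \(H^\st\) is a homology functor. If \(x\in H^\st(B)\) is represented by \(y\in H(\M_{S_r}B)\), then the corner isomorphism \(H^\st(B)\to H^\st(\M_{S_r}B)\) sends \(x\) to \(y\).
\end{lemma}

\begin{proof}
Half-exactness and homotopy invariance are inherited. Let \(\Phi\) be the colimit of \(H(\M_SB)\) over the category of nonempty countable sets \(S\) and injections. Fix such a set \(U\). Every \(S\) injects into \(S_1\times U\). Any two injections \(S\to S_r\times U\) are disjoint from a third one into \(S_{r+1}\times U\), so they induce homotopic maps into \(\M_{S_{r+1}\times U}\). Therefore the canonical map
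\[
H^\st(\M_UB)=\varinjlim_rH(\M_{S_r\times U}B)\to\Phi
\]
is an isomorphism. These isomorphisms are compatible with injections in the variable \(U\). Comparing a point with \(U=\N\) proves stability. The last claim holds because \(x\) and \(y\) have the same image in \(\Phi\).
\end{proof}

\subsection{Classifying maps and the cone extension}

The tensor algebra \(\tens X\) is the direct sum of the positive completed tensor powers of \(X\). Multiplying its generators by \(t\) shows that it is contractible. Multiplication in \(X\) defines an extension \(\jens X\into\tens X\onto X\).

Consider an extension \(N\into E\onto Q\) and a homomorphism \(f\colon X\to Q\). A bounded linear lift \(\lambda\colon X\to E\) of \(f\) extends to a homomorphism \(\tens X\to E\). Its restriction \(\jens X\to N\) is the \emph{classifying map} of \(\lambda\). It vanishes if \(\lambda\) is multiplicative. The classifying maps of two lifts \(\lambda\) and \(\lambda'\) of \(f\) are homotopic, through the classifying map of \((1-t)\lambda+t\lambda'\).

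For \(f\colon X\to Y\), let \(\Lambda f\colon\jens X\to\Omega Y\) be the classifying map of the lift \(x\mapsto tf(x)\) in the loop extension. With \(\varrho_X=\Lambda(\id_X)\), we have
\begin{equation}\label{eq:Lambda}
\Lambda f=\Omega f\circ\varrho_X.
\end{equation}

Karoubi's cone \(\Gamma\) consists of the \(\N\times\N\)-matrices over \(V\) that have finitely many distinct entries and a uniformly bounded number of nonzero entries in each row and column. Its quotient \(\Sigma\) by the finitely supported matrices is torsionfree. So \(\pi\)-adic completion gives an exact sequence
\[
\M\into\cone\onto\sus,
\]
in which we declare all subsets to be bounded. Lifting a basis of \(\sus/\pi\sus\) identifies \(\sus\) with a module \(c_0(D,V)\) for some set \(D\). Hence there is a linear section, and we have an extension, the \emph{cone extension}.

\section{Bivariant analytic \(K\)-theory as a localisation}\label{sec:definition}

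\begin{definition}
A homomorphism is an \emph{equivalence} if every homology functor inverts it. An algebra is \emph{acyclic} if every homology functor vanishes on it. Let \(j\colon\Alg\to\kk\) be the localisation at the equivalences.
\end{definition}

We form the localisation in a larger universe; Theorem~\ref{thm:formula} will show that its morphism sets are small. We usually omit \(j\) from the notation.

Every homology functor factors uniquely through \(\kk\). In particular, a homomorphism that is invertible in \(\kk\) is an equivalence. A natural transformation between functors that factor through \(\kk\) is automatically natural on \(\kk\). If \(F\) is a homology functor, then so is \(B\mapsto F(LB)\) for any algebra \(L\). So tensoring with \(L\) preserves equivalences and acyclic algebras, and it defines an endofunctor \(L\) of \(\kk\). We call the algebra \(L\) \emph{invertible} if this endofunctor is an autoequivalence.

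\subsection{Excision}

For \(f\colon A\to B\), the algebra \(P_f=\{(a,g)\in A\times PB: g(1)=f(a)\}\) is part of an extension \(\Omega B\into P_f\onto A\). The next lemma is the classical mapping cone argument; compare \cite[Section 21.4]{Bla}.

\begin{lemma}\label{lem:excision}
For an extension \(N\into E\overset{p}\onto Q\), the inclusion \(N\to P_p\) is an equivalence.
\end{lemma}

\begin{proof}
Let \(F\) be a homology functor. The extension \(N\into P_p\onto PQ\) shows that \(F(N)\to F(P_p)\) is epic. Let \(C=\{h\in IE: h(0)\in N\}\). The inclusion \(N\to C\) of constant paths is a homotopy equivalence, by \(h(t)\mapsto h(st)\). If \(\sigma\) is a linear section of \(p\), then the homomorphism
\[
C\to P_p,\qquad h\mapsto(h(1),ph),
\]
has the linear section \((e,g)\mapsto\sigma g+e-\sigma pe\). Its kernel \(\{h\in IN:h(1)=0\}\) is contractible. So \(F(N)\cong F(C)\to F(P_p)\) is monic.
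\end{proof}

The zigzag \(\Omega Q\to P_p\leftarrow N\) therefore defines a morphism \(\delta\colon\Omega Q\to N\) in \(\kk\), natural in the extension.

\begin{lemma}\label{lem:acyclic-middle}
If \(E\) is acyclic, then \(\delta\) is invertible. Hence, if a morphism between two extensions with acyclic middle terms is the identity on the quotients, then it is an equivalence on the kernels.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:excision} and the extension \(\Omega Q\into P_p\onto E\), the sequence
\[
F(\Omega Q)\xrightarrow{\delta}F(N)\to F(E)\to F(Q)
\]
is exact for every extension and every homology functor \(F\). So the inclusion of the kernel is an equivalence whenever the quotient is acyclic. Now apply this to \(\Omega Q\into P_p\onto E\). The second claim follows from the naturality of \(\delta\).
\end{proof}

In particular, the maps \(\varrho_X\) and the collapse maps \(\Omega_k\to\Omega_l\) are equivalences.

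\subsection{Delooping}

\begin{proposition}\label{prop:deloop}
The algebra \(\cone\) is acyclic. The algebras \(\sus\) and \(\Omega_\bl\) are invertible.
\end{proposition}

\begin{proof}
This is the Eilenberg swindle. Let \(v_0,v_1,\dots\in\Gamma\) be the matrices of injections \(\N\to\N\) whose images partition \(\N\), and let \(*\) denote transposition. The block sum \(\psi(a)=\sum_kv_kav_k^*\) is an endomorphism of \(\Gamma\), and it extends to \(\cone\). The matrix \(c=\sum_kv_{k+1}v_k^*\) lies in \(\Gamma\) and satisfies \(c^*c=1\). We have an orthogonal sum \(\psi=\Ad_{v_0}+\Ad_c\circ\psi\). For a homology functor \(F\), Lemma~\ref{lem:rotation}(2) gives \(F(\psi)=\id+F(\psi)\). Thus \(F(\cone)=0\).

Lemma~\ref{lem:acyclic-middle}, applied to the cone extension tensored with \(B\), now gives natural isomorphisms \(\sus\Omega B\cong\Omega\sus B\cong\M B\cong B\) in \(\kk\). So \(\sus\) and \(\Omega\) are invertible. So is \(\Omega_\bl\), because \(\Omega^n\to\Omega_\bl\) is an equivalence.
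\end{proof}

We put \(\kk_n(A,B)=\kk(A,\Omega^nB)\) and \(\kk_{-n}(A,B)=\kk(A,\sus^nB)\) for \(n\ge0\).

\begin{lemma}\label{lem:fibre}
A homomorphism \(f\colon A\to B\) is an equivalence if and only if \(P_f\) is acyclic.
\end{lemma}

\begin{proof}
The map \(PA\to P_f\), \(h\mapsto(h(1),fh)\), is part of a morphism from the loop extension of \(A\) to \(\Omega B\into P_f\onto A\). If \(P_f\) is acyclic, then \(\Omega f\) is an equivalence by Lemma~\ref{lem:acyclic-middle}, and so is \(f\) by Proposition~\ref{prop:deloop}.

Conversely, let \(f\) be an equivalence and \(F\) a homology functor. The composites \(\Omega A\to\Omega B\to P_f\) and \(P_f\to A\to B\) factor through the contractible algebras \(PA\) and \(PB\). Since \(F(\Omega f)\) and \(F(f)\) are invertible, both maps in the exact sequence \(F(\Omega B)\to F(P_f)\to F(A)\) vanish.
\end{proof}

\section{Universality and corepresentable functors}\label{sec:universal}

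\subsection{The universal property}

We need two more extensions. The \emph{reversed loop extension} of \(B\) is \(\Omega B\into\{g\in IB:g(1)=0\}\onto B\), with the evaluation at \(0\) as quotient map. Its connecting map \(\delta\) is the zigzag formed by the two collapse maps \(\Omega B\to\Omega_2B\), so it is the identity. For \(f\colon A\to B\), let \(Z_f=\{(a,g)\in A\times IB:g(1)=f(a)\}\). The evaluation \((a,g)\mapsto g(0)\) has the linear section \(b\mapsto(0,(1-t)b)\) and gives an extension
\begin{equation}\label{eq:cylinder}
P_f\into Z_f\onto B.
\end{equation}
The map \(A\to Z_f\), \(a\mapsto(a,f(a))\), is a homotopy inverse of the projection \(Z_f\to A\), and its composite with \(Z_f\onto B\) is \(f\). The reversed loop extension maps to \eqref{eq:cylinder} by \(g\mapsto(0,g)\).

\begin{theorem}\label{thm:universal}
The category \(\kk\) is triangulated, with loop functor \(\Omega\), and its distinguished triangles are those isomorphic to \(\Omega B\to P_f\to A\xrightarrow{f}B\) for a homomorphism \(f\). The functor \(j\) is homotopy invariant, stable and excisive, with connecting maps \(\delta\).

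Every homotopy invariant, stable, excisive functor \(\X\colon\Alg\to\mathcal T\) factors through a unique triangulated functor \(\kk\to\mathcal T\) that preserves the connecting maps. Every homology functor factors through a unique homological functor on \(\kk\).
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:Brown} to the equivalences, with the homomorphisms that have a bounded linear section as fibrations. Conditions (1) and (2) are clear. By Lemmas~\ref{lem:excision} and~\ref{lem:fibre}, a fibration is an equivalence if and only if its kernel is acyclic. Pullbacks do not change the kernel, so (3) holds. The factorisation \(A\to Z_f\onto B\) gives (4). The loop functor is an autoequivalence by Proposition~\ref{prop:deloop}. Hence \(\kk\) is triangulated and \(j\) is excisive. It is homotopy invariant and stable by definition.

The triangle of an extension is isomorphic to the mapping path triangle of its quotient map, by the definition of \(\delta\). Conversely, naturality shows that the connecting map of \eqref{eq:cylinder} is the inclusion \(\Omega B\to P_f\). So the triangle of \eqref{eq:cylinder} is isomorphic to the mapping path triangle of \(f\).

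A homology functor is defined on \(\kk\). It is additive there because it preserves the biproducts \(A\times B\), and it is homological because every distinguished triangle comes from an extension.

Now let \(\X\) be given. Each functor \(\mathcal T(Y,\X(-))\) is a homology functor. So \(\X\) inverts equivalences and factors through a unique functor \(\bar\X\) on \(\kk\), which is again additive. Let \(\nu_B\colon\Omega_{\mathcal T}\X(B)\to\X(\Omega B)\) be the connecting map \(\partial\) of the reversed loop extension. It is a natural isomorphism, as the middle term is contractible. An extension \(N\into E\overset{p}\onto Q\) and the reversed loop extension of \(Q\) both map to \(P_p\into Z_p\onto Q\). On the kernels, these morphisms are the two maps that define \(\delta\). The naturality of \(\partial\) therefore gives \(\partial=\bar\X(\delta)\circ\nu_Q\) for every extension. So \((\bar\X,\nu)\) is triangulated and preserves the connecting maps. The last condition forces our choice of \(\nu\), because \(\delta=\id\) for the reversed loop extension.
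\end{proof}

In particular, homology functors are split exact, and \(\kk(A,-)\) is a homology functor.

\subsection{A criterion for corepresentability}

\begin{proposition}\label{prop:criterion}
Let \(H\colon\Alg\to\Ab\) be half-exact and homotopy invariant, and let \(u\in H(A)\). Assume that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there are natural maps of sets \(\alpha\colon H(B)\to\kk(A,B)\) with \(\alpha(u)=\id_A\);
\item for all \(B\), every element of \(H(B)\) is equal in \(H^\st(B)\) to \(\phi_*u\) for some \(\phi\in\kk(A,B)\).
\end{enumerate}
Then \(\kk(A,B)\to H^\st(B)\), \(\phi\mapsto\phi_*u\), is an isomorphism for all \(B\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stabilise}, \(H^\st\) is an additive functor on \(\kk\), so the map is a well-defined homomorphism. Since \(\kk(A,-)\) is stable, \(\alpha\) extends naturally to \(H^\st\). Then \(\alpha(\phi_*u)=\phi\), which proves injectivity. By Lemma~\ref{lem:stabilise} and (b), any \(x\in H^\st(B)\) is carried to an element \(\phi_*u\) by some corner embedding \(B\to\M_{S_r}B\). This embedding is invertible in \(\kk\), so \(x\) lies in the image.
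\end{proof}

We shall verify both hypotheses by cancelling an invertible algebra \(L\). Let \(b\colon X\to LA\) be an isomorphism in \(\kk\). For each \(f\colon X\to LB\) in \(\kk\), there is a unique morphism
\[
f/b\colon A\to B\qquad\text{with}\qquad L(f/b)\circ b=f.
\]
It is natural in \(B\), and \(b/b=\id_A\). By uniqueness, \(f/b\) does not change if we compose both \(f\) and \(b\) with the maps induced by an equivalence \(L\to L'\). For the same reason,
\begin{equation}\label{eq:cancel}
(L'f\circ b')/(L'b\circ b')=f/b
\end{equation}
for any invertible algebra \(L'\) and any isomorphism \(b'\colon X'\to L'X\).

Finally, let \(G,H\colon\Alg\to\Ab\) be half-exact and homotopy invariant. A natural transformation \(\theta\colon G(L-)\to H\) induces one from \(G^\st(L-)\) to \(H^\st\), and the latter is natural on \(\kk\). Since \(f_*=L(f/b)_*b_*\), we get
\begin{equation}\label{eq:shift}
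\theta(f_*w)=(f/b)_*\,\theta(b_*w)\qquad\text{in }H^\st(B),\text{ for all }w\in G^\st(X).
\end{equation}

\section{Morphisms as homotopy classes}\label{sec:morphisms}

For an algebra \(A\), define
\[
H_A(B)=\varinjlim_n\,[\jens^nA,B^{\mathcal S^n}],
\]
where the structure maps send \(f\colon\jens^nA\to\Omega_\bl B\) to \(\Lambda f\colon\jens^{n+1}A\to\Omega\,\Omega_\bl B\). By \eqref{eq:Lambda}, they respect homotopies, collapse maps and concatenation. So \(H_A\) is a homotopy invariant functor to abelian groups. Its stabilisation
\[
H_A^\st(B)=\varinjlim_n\,[\jens^nA,\M_\infty^{\mathrm{cont}}(B^{\mathcal S^n})]
\]
is the group of \cite[Definition 4.1]{Muk}. Let \(u_A\in H_A(A)\) be the class of \(\id_A\).

The next proof uses the classifying map with which Cuntz inverts \(N\to P_p\) in \cite[Section 5]{Cuntz}. We need much less than an inverse, namely exactness in the middle. The stronger statement for spectra is \cite[Excision Theorem A]{Gar14} in the discrete case.

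\begin{proposition}\label{prop:half-exact}
The functor \(H_A\) is half-exact.
\end{proposition}

\begin{proof}
Let \(N\into E\overset{p}\onto Q\) be an extension. The composite \(H_A(N)\to H_A(Q)\) is zero. An element of the kernel of \(p_*\) has a representative \(f\colon X=\jens^nA\to\Omega_\bl E\) that becomes null-homotopic in \(\Omega_\bl Q\). We tensor the extension with \(\Omega_\bl\) and drop this factor from the notation. The null-homotopy is then a homomorphism \(h\colon X\to P_kQ\) with \(\ev\circ h=pf\). Choose a linear section \(\sigma\) of \(p\) and put
\[
\lambda\colon X\to P_kE,\qquad\lambda(x)=\sigma h(x)+\varepsilon\otimes\bigl(f(x)-\sigma pf(x)\bigr).
\]
Then \(\ev\circ\lambda=f\) and \(p\lambda=h\). Let \(\xi\colon\jens X\to\Omega_kE\) be the classifying map of \(\lambda\). It is homotopic to the classifying map of the lift \(\varepsilon\otimes f\), which is \(\Lambda f\) followed by a collapse map. So \(\xi\) and \(f\) represent the same element. On the other hand, \(p\xi\) is the classifying map of the multiplicative lift \(h\), so it vanishes. Thus \(\xi\) takes its values in \(\Omega_kN\).
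\end{proof}

\begin{theorem}\label{thm:formula}
The map \(\kk(A,B)\to H_A^\st(B)\), \(\phi\mapsto\phi_*u_A\), is an isomorphism.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:criterion}. Let \(b_\bl\colon\jens^nA\to\Omega_\bl A\) be \(\Lambda^n(\id_A)\) followed by collapse maps. It represents \(u_A\), and it is an equivalence by \eqref{eq:Lambda}. For \(f\colon\jens^nA\to\Omega_\bl B\), put \(\alpha[f]=f/b_\bl\). This is unchanged by homotopies and collapse maps. It is unchanged by \(\Lambda\) because of \eqref{eq:Lambda} and \eqref{eq:cancel}. So (a) holds.

Shifting the index in the colimit gives a natural map \(\theta\colon H_{\jens^nA}(\Omega_\bl B)\to H_A(B)\). With \(w=u_{\jens^nA}\), it satisfies \(\theta(f_*w)=[f]\) for every homomorphism \(f\colon\jens^nA\to\Omega_\bl B\). In particular, \(\theta((b_\bl)_*w)=u_A\). So \eqref{eq:shift} reads \([f]=(f/b_\bl)_*u_A\), which is (b).
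\end{proof}

The theorem also determines the composition, so that our category is the one in \cite{Muk}.

\begin{corollary}
There is exactly one category structure on the sets \(H_A^\st(B)\) with identities \(u_A\) such that \([g]\circ x=g_*x\) for all homomorphisms \(g\). It is the one transported from \(\kk\).
\end{corollary}

\begin{proof}
The transported structure has these properties. Given any such structure, the functor \(g\mapsto[g]\) inverts equivalences by the Yoneda lemma, since every \(H_A^\st\) does. Let \(\Psi\) be the induced functor on \(\kk\). The rule \(\Psi(\phi)\circ x=\phi_*x\) holds for homomorphisms, hence for their inverses, hence for all \(\phi\). Taking \(x=u_A\) shows that \(\Psi\) is the bijection of Theorem~\ref{thm:formula}.
\end{proof}

\section{Overconvergent analytic \(K\)-theory}\label{sec:K}

\subsection{The comparison theorem}

The one-sided shift becomes invertible in \(\sus\). Let \(z\in\sus\) be its class or the inverse, chosen so that the index of \(z\) for the cone extension is \(\iota_*[1]\in K_0(\M)\). For a unital algebra \(C\) and an idempotent \(e\in\Mat_nC\), put \(g_e=ze+1-e\in\GL_n(\sus C)\). Taking the index of \(g_e\) for the loop extension of \(\sus C\) defines a natural homomorphism
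\[
\tau\colon K_0(C)\to K_0(LC),\qquad\text{where }L=\Omega\sus\text{ from now on}.
\]
It extends to nonunital \(C\) by split exactness. Define
\[
\Kan_0(B)=\varinjlim_mK_0(L^mB),\qquad\Kt_0(B)=\Kan_0(\M B),
\]
with \(\tau\) as structure maps. For \(n\ge0\), put \(\Kt_n(B)=\Kt_0(\Omega^nB)\) and \(\Kt_{-n}(B)=\Kt_0(\sus^nB)\). These are the \emph{stabilised overconvergent analytic \(K\)-groups} of \cite[Section 6]{Muk}. The description there by Karoubi--Villamayor groups comes from factoring each \(\tau\) through \(KV_1^{\mathrm{an},\dagger}(\sus C)\), which does not change the colimit. Since \(K_0\) inverts the embeddings into finite matrices, we have \(\Kt_0=(\Kan_0)^\st\).

\begin{lemma}\label{lem:K-homology}
The functor \(\Kan_0\) is half-exact and homotopy invariant. Hence \(\Kt_0\) is a homology functor.
\end{lemma}

\begin{proof}
Half-exactness and split exactness are inherited from \(K_0\). In view of the split extension \(PB\into IB\onto B\), it remains to prove \(\Kan_0(PB)=0\). As \(L^mPB\cong PL^mB\), it suffices to show that \(\tau\) vanishes on \(K_0(C)\) whenever \(C\) has the form \(PD\).

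An element of \(K_0(C)\) is a difference \([e]-[e']\) of idempotents over \(C^+\) that agree modulo \(C\). Then \(g=g_eg_{e'}^{-1}\) lies in \(\GL((\sus C)^+)\). Its index for the loop extension of \(\sus C\) is \(\tau([e]-[e'])\), because this holds after the injection \(K_0(LC)\to K_0(L(C^+))\). For \(C=PD\), this loop extension is split by the homomorphism \(h(t)\mapsto h(st)\). So the index vanishes.
\end{proof}

The following universal property of \(K_0\) is standard; compare \cite{Hig87}.

\begin{lemma}\label{lem:K0}
A natural homomorphism from \(K_0\) to a homology functor \(F\colon\Alg\to\Ab\) is determined by its value on \([1]\in K_0(V)\). There is a natural homomorphism \(\kappa\colon K_0(C)\to\kk(V,C)\) with \(\kappa[1]=\id_V\).
\end{lemma}

\begin{proof}
An idempotent \(e\in\Mat_n(C^+)\) is the same as a homomorphism \(e\colon V\to\Mat_n(C^+)\). The corner embedding sends \([e]\in K_0(C^+)\) to \(e_*[1]\). Since \(F(C)\to F(C^+)\to F(\Mat_n(C^+))\) is injective, the first claim follows.

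For the second, view \(e\) as a homomorphism \(V\to\M(C^+)\) and put \(\kappa[e]=\iota^{-1}\circ e\). Conjugate idempotents give the same morphism by Lemma~\ref{lem:rotation}(2). Block sums give sums, because \(e\oplus e'\) is the orthogonal sum of \(e\oplus0\) and a conjugate of \(e'\oplus0\). This defines \(\kappa\) on \(K_0(C^+)\), and split exactness lets us restrict it to \(K_0(C)\).
\end{proof}

\begin{lemma}\label{lem:Bott}
The morphism \(b=\kappa(\tau[1])\colon V\to L\) is invertible, and \(\kappa(\tau y)=L\kappa(y)\circ b\) for all \(y\in K_0(C)\).
\end{lemma}

\begin{proof}
Let \(q\colon\cone\to\sus\) be the quotient map. The extension \(\M\times L\into P_q\onto\sus\) projects onto the cone extension and onto the loop extension of \(\sus\). So the index of \(z\) for it is \((\iota_*[1],\tau[1])\). This index vanishes in \(K_0(P_q)\). Applying \(\kappa\), we see that the composites
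\[
V\xrightarrow{\iota}\M\to P_q\qquad\text{and}\qquad V\xrightarrow{b}L\to P_q
\]
add up to zero. That is, \(\delta\circ b=-\iota\), where \(\delta\) belongs to the cone extension. Both \(\delta\) and \(\iota\) are invertible, so \(b\) is. The two sides of the asserted formula are natural homomorphisms \(K_0(C)\to\kk(V,LC)\) that agree on \([1]\). They coincide by Lemma~\ref{lem:K0}.
\end{proof}

Let \(u\in\Kan_0(V)\) be the class of \([1]\). The two comparison maps below are those of \cite[Theorem 8.2.1]{CT} and \cite[Theorem 6.11]{Muk}.

\begin{theorem}\label{thm:K}
The map \(\kk(V,B)\to\Kt_0(B)\), \(\phi\mapsto\phi_*u\), is an isomorphism for every algebra \(B\). Hence \(\kk_n(V,B)\cong\Kt_n(B)\) for all \(n\in\Z\), naturally in \(B\).
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:criterion} to \(\Kan_0\). By Lemma~\ref{lem:Bott}, the morphisms \(b_m=\kappa(\tau^m[1])\colon V\to L^m\) satisfy \(b_{m+1}=Lb_m\circ b\), so they are invertible. For \(y\in K_0(L^mB)\), put \(\alpha[y]=\kappa(y)/b_m\). This is unchanged by \(\tau\) because of Lemma~\ref{lem:Bott} and \eqref{eq:cancel}. So (a) holds.

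By Lemma~\ref{lem:K0}, the canonical map \(K_0\to\Kt_0\) is \(y\mapsto\kappa(y)_*u\). Shifting the index in the colimit gives a natural map \(\theta\colon\Kan_0(L^mB)\to\Kan_0(B)\). It follows that \(\theta(\kappa(y)_*u)=[y]\) in \(\Kt_0(B)\) for every \(y\in K_0(L^mB)\). In particular, \(\theta((b_m)_*u)=u\). So \eqref{eq:shift} reads \([y]=(\kappa(y)/b_m)_*u\), which is (b).

For the other degrees, replace \(B\) by \(\Omega^nB\) or \(\sus^nB\).
\end{proof}

\subsection{Reduction mod \(\pi\)}

It remains to compute \(\Kt_0(V)\). We recall three facts about Weibel's homotopy \(K\)-theory \cite{Wei}; see \cite[Section 5 and Proposition 10.3.2]{Cor}. For a ring \(A\), we have \(KH_n(A)=\varinjlim_mK_0(\Sigma^m\Omega^{m+n}A)\), formed with Karoubi's suspension, polynomial loops and the algebraic version of \(\tau\). The functor \(KH_n\) inverts \(A\to\Mat_\infty(A)\). For a field, \(KH_0=K_0=\Z\).

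\begin{proposition}\label{prop:reduction}
For every dagger algebra \(R\) and all \(n\in\Z\), we have \(\Kt_n(R)\cong KH_n(R/\pi R)\). In particular, \(\Kt_0(V)\) is infinite cyclic, with generator \(u\).
\end{proposition}

\begin{proof}
Let \(x=\pi y\) in a dagger algebra. The elements \(\pi^{\lceil k/2\rceil}y^k\), \(k\ge1\), form a bounded set, as one sees by taking \(S=\{y,y^2\}\) in the definition. So every power series over \(\Z\) converges at \(x\). Apply this to the algebras \(\Mat_n(C^+)\) for a dagger algebra \(C\). It shows that matrices congruent to \(1\) mod \(\pi\) are invertible. It also shows that idempotents lift: if \(x=e-e^2\) is divisible by \(\pi\), then \(e+(2e-1)\varphi(x)\) is idempotent, where \(\varphi\in x\Z[[x]]\) solves \(\varphi+\varphi^2=x/(1-4x)\). Hence \(K_0(C^+)\cong K_0(C^+/\pi C^+)\), and so \(K_0(C)\cong K_0(C/\pi C)\).

An \(\resf\)-vector space in which all subsets are bounded is a complete bornological \(V\)-module. By their universal properties, completions therefore do not affect the reduction mod \(\pi\), and completed tensor products reduce to tensor products over \(\resf\). The reductions of \(\Omega\), \(\sus\) and \(\M\) are the polynomial loop algebra, Karoubi's suspension and \(\Mat_\infty\) over \(\resf\). All the algebras in the colimit defining \(\Kt_n(R)\) are dagger algebras, and the index map is natural. So this colimit is \(KH_n(\Mat_\infty(R/\pi R))\cong KH_n(R/\pi R)\). For \(R=V\), the element \(u\) goes to the generator \([1]\) of \(KH_0(\resf)\).
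\end{proof}

Evaluation at \(u\) thus identifies \(\Hom(\Kt_0(V),\Kt_0(B))\) with \(\Kt_0(B)\), and it turns the map in part (3) of the main theorem into the isomorphism of Theorem~\ref{thm:K}. Together with Theorems~\ref{thm:universal} and~\ref{thm:formula}, this proves the main theorem. Theorem~\ref{thm:K} and Proposition~\ref{prop:reduction} also give \(\kk_n(V,R)\cong KH_n(R/\pi R)\) for every dagger algebra \(R\). This is \cite[Corollary 6.12]{Muk}, without the assumption that \(R\) embeds into its \(\pi\)-adic completion.

\end{document}
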